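\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\A}{\mathcal A}
\newcommand{\Smk}{\mathsf{Sm}_k}
\newcommand{\Sm}{\mathcal Sm}
\newcommand{\Snc}{\mathcal Sm^{\mathsf{nc}}}
\newcommand{\ShvA}{\mathsf{Shv}(\A)}
\newcommand{\PshA}{\mathsf{Psh}(\A)}
\newcommand{\DM}{DM_{\A}}
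\newcommand{\DMe}{DM_{\A}^{\mathsf{eff}}}
\newcommand{\DMs}{DM_{\A}^{\mathsf{sp}}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathsf{pt}}

\begin{document}

\title{Integral Models for Big Motives via Enriched Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field and with any ring of coefficients, Voevodsky's category of big motives is recovered from enriched functors on smooth schemes with a normal crossings compactification, and also from enriched functors on smooth projective schemes. The characteristic is not inverted. For functors on all smooth schemes we correct Bonart's reconstruction theorem and determine the exact obstruction to its integral form.
\end{abstract}

\keywords{Triangulated categories of motives, enriched category theory, duality}
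\subjclass[2010]{14F42, 18D20}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's category of big motives $DM$ is obtained from the effective motives of~\cite{Voe} by passing to $\Gm$-spectra. An enriched functor $F$ on smooth schemes gives such a spectrum, namely $ev(F)=(F(\Gm^{\wedge n}))_{n\geq0}$, and one can ask for conditions under which $F$ is determined by it.

Let $k$ be a field of exponential characteristic $p$, and let $\A$ be a symmetric monoidal category of correspondences over $k$. Bonart~\cite{Bon} studies the category $\DM[\Sm]$ of complexes of enriched functors $\Sm\to\ShvA$ which are $\bb A^1$-local in both variables, satisfy Nisnevich excision, and satisfy cancellation at the powers of $\Gm$. His main theorem~\cite[Theorem~4.14]{Bon} states that $ev:\DM[\Sm]\to\DM$ is an equivalence after inverting $p$, provided that $\A$ has the strict $V$-property and the cancellation property. In this paper we study what happens when $p$ is not inverted.

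One axiom has to be changed first. Cancellation must be required at every scheme, as it is for the framed motivic $\Gamma$-spaces of Garkusha, Panin and \O stv\ae r~\cite[Axioms~1.1(3)]{GPO}. We call the resulting functors \emph{special}, and write $\DMs[\cc B]$ for the category of special functors on a subcategory $\cc B\subseteq\Sm$. Section~\ref{statements} has the precise definitions.

We begin with an integral reconstruction theorem (see Theorem~\ref{integral}).

\begin{thmm}
Let $k$ be any field, $R$ any commutative ring, and $\A=Cor_R$. Let $\cc B$ consist either of the complements of strict normal crossings divisors in smooth projective $k$-schemes, or of the smooth projective $k$-schemes. Then
$$ev:\DMs[\cc B]\to\DM$$
is an equivalence of tensor triangulated categories. In the projective case no excision axiom is needed.
\end{thmm}

For functors on all smooth schemes we find the exact obstruction (see Theorem~\ref{criterion}). Here $\A$ need not have the $V$-property or the cancellation property.

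\begin{thmm}
The functor $ev:\DMs[\Sm]\to\DM$ has a fully faithful left adjoint. An integer $m$ annihilates $F(X)$ for all $F$ in its kernel if and only if $m\cdot\id_{M(X)}$ is of trace class. Consequently $ev$ is always an equivalence with $p$ inverted, and it is an equivalence integrally if and only if the motives of all smooth $k$-schemes are strongly dualizable.
\end{thmm}

Both the change of axiom and the restriction on $\cc B$ are necessary (see Theorem~\ref{sharp}).

\begin{thmm}
Let $\A=Cor_R$ with $R\neq0$. Over every field the functor $ev:\DM[\Sm]\to\DM$ has a nonzero kernel; in particular~\cite[Theorem~4.14]{Bon} fails as stated, already for $k=\bb C$. Over an imperfect field, $ev:\DMs[\Sm]\to\DM$ is an equivalence if and only if $p\in R^\times$.
\end{thmm}

There is one case which we do not settle unconditionally: all smooth schemes, a perfect field of positive characteristic, and $p$ not inverted. By the second theorem it is equivalent to integral dualizability, so it follows from the existence of smooth proper models (Corollary~\ref{perfect}). Perry and Schreieder sketch resolution of singularities in large characteristic, and report that an anonymous Lean project proving it in every characteristic has been released~\cite[Remark~2]{PS}. We have not checked that proof and do not use it. Granting it, the answer for $Cor_R$ is complete: evaluation on $\DMs[\Sm]$ is an equivalence exactly when $k$ is perfect or $p\in R^\times$.

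The idea that an enriched functor is controlled on dualizable objects goes back to R\"ondigs and \O stv\ae r~\cite[Corollary~56]{RO}. It is used with $p$ inverted in~\cite{Gar} and~\cite[Section~7]{Bon}, and our Lemma~\ref{retract} is a form of it. The recent extension of framed motives to imperfect fields~\cite{Gar2} also inverts $p$. Our integral input is the moving lemma of Friedlander and Lawson, in the form given in~\cite{FV}. That the complement of an inseparable point on a line is not dualizable in $SH(k)$ is shown in~\cite[Example~5.16]{AK}; we need a quantitative version for motives.

\subsubsection*{\bf Notation}
\mbox{}\smallskip

\begin{tabular}{l|l}
$\Smk$ & smooth separated $k$-schemes of finite type\\
$Cor_R$ & finite correspondences with coefficients in a commutative ring $R$\\
$\PshA$, $\ShvA$ & additive presheaves and Nisnevich sheaves on $\A$\\
$\bb G$, $\bb L$ & the reduced summands of $(\Gm,1)$ and $(\bb P^1,\infty)$\\
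$M$, $\Omega^\infty$ & the suspension functor $\DMe\to\DM$ and its right adjoint\\
$\Sm\supset\Snc\supset\cc P$ & enriched categories of schemes (see Section~\ref{functors})
\end{tabular}

\section{Categories of correspondences}\label{correspondences}

Let $\A$ be an additive symmetric monoidal category of correspondences over $k$, as in~\cite{Gar} and~\cite[Definitions~2.1 and~2.2]{Bon}. We write $X$ also for the presheaf $\A(-,X)$. Replacing $\A$ by the full subcategory of $\ShvA$ on the sheaves associated with these presheaves, we assume that they are sheaves. This changes none of the categories studied in~\cite{Bon}. The tensor product of $\PshA$ is Day convolution.

An elementary Nisnevich square
$$\xymatrix@=1.3pc{U'\ar[r]\ar[d]&X'\ar[d]\\U\ar[r]&X}$$
and a scheme $V\in\Smk$ give complexes of presheaves
\begin{equation}\label{relations}
[U'\to U\oplus X'\to X],\qquad [V\times\bb A^1\to V].
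\end{equation}
We call those of the first kind \emph{Mayer--Vietoris complexes}. They are locally acyclic by definition of $\A$. Throughout we assume:
\begin{itemize}
\item[(N)] $Z\otimes C$ is locally acyclic for every $Z\in\PshA$ and every Mayer--Vietoris complex $C$.
\end{itemize}
In~\cite[Section~3]{Bon} this is asserted for all the categories $\A$ considered there, and it underlies the model structure on enriched functors. That argument uses flatness of representable presheaves, which we prefer to avoid. For our main example there is a direct proof.

\begin{lem}
The category $Cor_R$ satisfies {\rm(N)}.
\end{lem}

\begin{proof}
Let $S$ be the henselization of a smooth scheme at a point. Then
$$(Z\otimes X)(S)=\int^{Y}Z(Y)\otimes Cor_R(S,Y\times X).$$
The module $Cor_R(S,Y\times X)$ is free on the integral closed subschemes of $S\times Y\times X$ which are finite and surjective over $S$. These are henselian local schemes. Sorting them by whether the closed point maps into $U$ gives
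$$Cor_R(S,Y\times X)=Cor_R(S,Y\times U)\oplus B_X(Y).$$
This decomposition is natural for correspondences in $Y$, since they do not change the image of the closed point in $X$. There is a similar decomposition for $U'\subset X'$. A map from a henselian local scheme to $X$ which sends the closed point outside $U$ lifts uniquely to $X'$. Hence $B_{X'}\cong B_X$. So on stalks the maps $Z\otimes U'\to Z\otimes X'$ and $Z\otimes U\to Z\otimes X$ are split injective, and the induced map of cokernels is bijective.
\end{proof}

We regard derived categories as stable $\infty$-categories when we need a universal property; otherwise we argue in their homotopy categories. The category $\DMe$ is the quotient of $D(\PshA)$ by the localizing subcategory generated by the complexes~\eqref{relations}. We identify it with the right orthogonal of this subcategory, the \emph{motivically local} complexes. By the Brown--Gersten theorem the Mayer--Vietoris complexes generate all locally acyclic complexes, so this is the usual definition. The category $\DM$ is the stable category of $\bb G$-spectra. We use three standard facts.

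\begin{enumerate}
\item[(F1)] Let $\cc K$ be the homotopy category of bounded complexes of retracts of representable presheaves. The objects of $\cc K$ which vanish in $\DMe$ form the thick subcategory generated by~\eqref{relations}. The Verdier quotient of $\cc K$ by them embeds fully faithfully in $\DMe$, as a generating subcategory of compact objects~\cite[Theorem~2.1]{Nee}.

\item[(F2)] In $\DMe$ we have $\bb L\cong\bb G[1]$, and the cyclic permutation of $\bb G^{\otimes3}$ is the identity~\cite[Lemma~4.4]{ICM}. Hence $M:\DMe\to\DM$ is the universal symmetric monoidal left adjoint inverting $\bb G$~\cite[Section~2]{Rob}. For $T=\bb G$ or $\bb L$, and $A,B\in\cc K$, one has
$$\Hom_{\DM}(MA,MB)=\colim_n\Hom_{\DMe}(T^{\otimes n}\otimes A,T^{\otimes n}\otimes B).$$
The category $\DM$ is compactly generated, and its compact objects are the retracts of the objects $MA\otimes T^{\otimes-n}$.

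\item[(F3)] There is a symmetric monoidal left adjoint $SH(k)\to\DM$ sending $\Sigma^\infty X_+$ to $M(X)$~\cite[Section~2.4]{Rob}. The spectrum $\Sigma^\infty X_+$ is strongly dualizable if $X$ is smooth and proper~\cite[Section~2.4]{CD}. It is strongly dualizable in $SH(k)[1/p]$ for every $X\in\Smk$; this is due to Riou for perfect $k$ and to Elmanto and Khan in general~\cite[Theorem~3.2.1]{EK}.
\end{enumerate}

\begin{dfn}
An endomorphism $f$ of $E\in\DM$ is of \emph{trace class} if there are $D\in\DM$ and maps $c:\one\to E\otimes D$, $e:D\otimes E\to\one$ with $f=(1\otimes e)(c\otimes1)$.
\end{dfn}

Equivalently, $f:\one\to\uHom(E,E)$ lifts to $E\otimes\uHom(E,\one)$. Thus $E$ is strongly dualizable if and only if $\id_E$ is of trace class. For an integer $m$, the objects $E$ with $m\cdot\id_E$ of trace class are closed under retracts, finite sums, and tensoring with invertible objects.

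\section{The derived category of enriched functors}\label{functors}

The enriched category $\Sm$ has the objects of $\Smk$, and morphism objects $\uHom(X,Y)=\A(X\times-,Y)$. Let $\cc P$ be the full subcategory of projective schemes. Let $\Snc$ be the full subcategory of schemes
$$\overline X\setminus(D_1\cup\dots\cup D_r),$$
where $\overline X\in\cc P$ and the $D_i$ are divisors such that any $j\geq1$ of them intersect in a $k$-smooth subscheme of codimension $j$, possibly empty.

From now on $\cc B$ is one of $\Sm$, $\Snc$, $\cc P$. \emph{In the last two cases we assume $\A=Cor_R$.} Each $\cc B$ is closed under finite products and disjoint unions. Let $\cc K_{\cc B}\subseteq\cc K$ consist of the complexes of retracts of objects of $\cc B$. Enriched functors are additive, so a complex $F$ of enriched functors on $\cc B$ has a value $F(K)$ at every $K\in\cc K_{\cc B}$, defined by totalization.

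Put $h(X)=\uHom(X,-)$. By the enriched Yoneda lemma, the functor $h(X)\otimes U$ corepresents $F\mapsto F(X)(U)$. So for $X\in\cc B$ and $U\in\Smk$ these functors are finitely generated projective generators of $[\cc B,\PshA]$. They are closed under Day convolution:
$$(h(X)\otimes U)\otimes(h(Y)\otimes V)=h(X\times Y)\otimes(U\times V).$$
Therefore $\cc D=D([\cc B,\PshA])$ is presentably symmetric monoidal, with unit $h(\pt)$, and is compactly generated by them. There are exact symmetric monoidal functors
$$\lambda:D(\PshA)\to\cc D,\qquad h:\cc K_{\cc B}^{op}\to\cc D,$$
of which the first is left adjoint to evaluation at $\pt$. For $A\in\cc K$ and $K\in\cc K_{\cc B}$ they are given by $\lambda(A)(Y)=Y\otimes A$ and $h(K)(Y)=\uHom(K,Y)$. For any $A\in D(\PshA)$,
\begin{equation}\label{yoneda}
\Hom_{\cc D}(hK\otimes\lambda A,F)=\Hom_{D(\PshA)}(A,F(K)).
\end{equation}

The evaluation maps $\uHom(K,Y)\otimes K\to Y$ define a pairing
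$$\eps_K:hK\otimes\lambda K\to\one.$$
Here and below we omit symmetry isomorphisms when the factors involved are clear. The pairing is multiplicative and dinatural: for $f:K\to K'$,
\begin{equation}\label{pairing}
\eps_{K\otimes K'}=\eps_K\otimes\eps_{K'},\qquad
\eps_{K'}\circ(1\otimes\lambda f)=\eps_K\circ(hf\otimes1).
\end{equation}

\begin{lem}\label{pointwise}
The category $D([\cc B,\ShvA])$ is equivalent to the full subcategory of $\cc D$ of functors whose values satisfy Nisnevich descent. The functors with motivically local values form a reflective subcategory of $\cc D$, and the reflection $F\to F^{\mathsf{mot}}$ is an isomorphism in $\DMe$ at each object of $\cc B$.
\end{lem}

\begin{proof}
By~\eqref{yoneda}, the two subcategories are the right orthogonals of the compact objects $hX\otimes\lambda C$ and their shifts. Here $C$ runs through the Mayer--Vietoris complexes, respectively through all of~\eqref{relations}. The value of $hX\otimes\lambda C$ at $Y$ is $Z\otimes C$ with $Z=\uHom(X,Y)$.

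For a Mayer--Vietoris complex this is locally acyclic by (N). So the first reflection is a pointwise local quasi-isomorphism. By the Brown--Gersten theorem its kernel consists exactly of the pointwise locally acyclic complexes. The quotient of $\cc D$ by these is $D([\cc B,\ShvA])$, because pointwise sheafification is an exact reflection.

The map $Z\otimes V\otimes\bb A^1\to Z\otimes V$ is an $\bb A^1$-homotopy equivalence, by the multiplication of $\bb A^1$. Thus it induces a chain homotopy equivalence of Suslin complexes, and is invertible in $\DMe$. Hence all the complexes $Z\otimes C$ vanish in $\DMe$, which proves the last claim.
\end{proof}

\begin{lem}\label{homotopy}
If $f_0,f_1:X\to Y$ are $\bb A^1$-homotopic correspondences between objects of $\cc B$, then $h(f_0)^{\mathsf{mot}}=h(f_1)^{\mathsf{mot}}$.
\end{lem}

\begin{proof}
A homotopy is an element of $h(X)(Y)(\bb A^1)$, that is, a map $hY\otimes\lambda\bb A^1\to hX$. It restricts to $h(f_0)$ and $h(f_1)$ along the two sections of $hY\otimes\lambda\bb A^1\to hY$. The reflection inverts this last map.
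\end{proof}

\section{Statements of the main theorems}\label{statements}

We use Lemma~\ref{pointwise} to regard $D([\cc B,\ShvA])$ as a subcategory of $\cc D$. This amounts to taking the pointwise locally fibrant replacements of~\cite{Bon}. Put $T=\bb G$ if $\cc B=\Sm$ or $\Snc$, and $T=\bb L$ if $\cc B=\cc P$.

\begin{dfn}
An object $F\in D([\cc B,\ShvA])$ is \emph{special} if it satisfies the following conditions, of which (S2) is omitted when $\cc B=\cc P$.
\begin{enumerate}
\item[(S1)] For all $X\in\cc B$ the complex $F(X)$ is motivically local.
\item[(S2)] (Excision) $F(K)=0$ for every $K\in\cc K_{\cc B}$ which vanishes in $\DMe$.
\item[(S3)] (Cancellation) For all $X\in\cc B$ the map $F(X)\to\uHom(T,F(T\otimes X))$ induced by $\eps_T$ is a quasi-isomorphism.
\end{enumerate}
The special functors form a full subcategory $\DMs[\cc B]$. The functor $ev:\DMs[\cc B]\to\DM$ sends $F$ to the $\Omega$-spectrum $(F(T^{\otimes n}))_{n\geq0}$.
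\end{dfn}

Suppose that $\cc B=\Sm$. By (F1), condition (S2) is then equivalent to Nisnevich excision together with $F(X\times\bb A^1)\cong F(X)$. The latter already follows from (S1), by Lemma~\ref{homotopy}. Bonart's category $\DM[\Sm]$ is defined by (S1), (S2), and (S3) for the schemes $X=\Gm^n$ only.

\begin{thm}\label{integral}
Let $k$ be any field, $R$ any commutative ring, and $\A=Cor_R$. Then
$$ev:\DMs[\Snc]\to\DM\qquad\text{and}\qquad ev:\DMs[\cc P]\to\DM$$
are equivalences of compactly generated tensor triangulated categories.
\end{thm}

We prove this in Section~\ref{proofintegral}. The next theorem and its corollary are proved in Section~\ref{converse}.

\begin{thm}\label{criterion}
Let $k$ be any field and let $\A$ be as in Section~\ref{correspondences}. Denote by $\cc N$ the kernel of $ev:\DMs[\Sm]\to\DM$.
\begin{enumerate}
\item The functor $ev$ has a fully faithful symmetric monoidal left adjoint $L$, with $(LE)(X)=\Omega^\infty(M(X)\otimes E)$. In particular $\DMs[\Sm]/\cc N\simeq\DM$.
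\item Let $X\in\Smk$ and $m\in\bb Z$. Then $m\cdot\id_{F(X)}=0$ for all $F\in\cc N$ if and only if $m\cdot\id_{M(X)}$ is of trace class.
\item The functor $ev$ is an equivalence if and only if $M(X)$ is strongly dualizable for all $X\in\Smk$.
\item For each $X$ the conditions in {\rm(2)} hold with $m$ a power of $p$. The functor $ev$ is an equivalence between the subcategories of objects on which $p$ acts invertibly.
\end{enumerate}
\end{thm}

Let $\mathrm{Res}_d$ be the assertion that every finitely generated extension of $k$ of transcendence degree at most $d$ has a smooth proper model. For perfect $k$ it holds when $d\leq3$, by~\cite{CP}.

\begin{cor}\label{perfect}
Let $X\in\Smk$. Suppose that $X$ is proper, or that $k$ is perfect and $\mathrm{Res}_{\dim X}$ holds. Then every $F\in\DMs[\Sm]$ satisfies
$$F(X)\cong\Omega^\infty(M(X)\otimes ev(F)).$$
If $k$ is perfect and $\mathrm{Res}_d$ holds for all $d$, then $\DMs[\Sm]\simeq\DM$.
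\end{cor}

Our last theorem is proved in Section~\ref{proofsharp}.

\begin{thm}\label{sharp}
Let $\A=Cor_R$ with $R\neq0$.
\begin{enumerate}
\item Let $E$ be an elliptic curve over $k$. There is $F\in\DM[\Sm]$ with $ev(F)=0$ such that $F(E)(\pt)$ is a nonzero free $R$-module.
\item Let $k$ be imperfect, $a\in k\setminus k^p$, $n\geq1$, and $W_n=\bb P^1\setminus\{t^{p^n}=a\}$. An integer $m$ annihilates $F(W_n)$ for all $F\in\cc N$ if and only if $m\in p^nR$. Hence $ev:\DMs[\Sm]\to\DM$ is an equivalence if and only if $p\in R^\times$.
\end{enumerate}
\end{thm}

\begin{rem}
The functor in (1) contradicts~\cite[Theorem~4.14]{Bon} whenever $R[1/p]\neq0$ and $k$ is perfect. The step which fails is in the proof of~\cite[Lemma~8.1]{Bon}, where cancellation is used for $F(U\times-)$ although it has been assumed only for $F$.

Also, in~\cite{Bon} one inverts $p$ by tensoring the Hom-groups with $\bb Z[1/p]$. In our generality it has to be done as in Theorem~\ref{criterion}(4). Indeed, for $k$ imperfect and $R=\bb Z$, part (2) gives $F_n\in\cc N$ not annihilated by $p^{n-1}$. Then $\bigoplus_nF_n$ lies in $\cc N$ and survives the tensoring of Hom-groups.
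\end{rem}

\section{The left adjoint of evaluation}\label{adjoint}

In this section $\cc B$ is any of our three categories. Let $\cc E$ be the quotient of $\cc D$ by the localizing subcategory generated by the following objects:
\begin{itemize}
\item $hX\otimes\lambda C$, for $X\in\cc B$ and $C$ as in~\eqref{relations};
\item if $\cc B\neq\cc P$, also $hK\otimes\lambda U$, for $U\in\Smk$ and $K$ as in (S2).
\end{itemize}
Let $\cc F$ be the quotient of $\cc E$ by the localizing subcategory generated by the objects $\mathrm{Cone}(\eps_T)\otimes hX\otimes\lambda U$. Both subcategories are tensor ideals generated by compact objects. So $\cc E$ and $\cc F$ are presentably symmetric monoidal, and are compactly generated by the images of the $hX\otimes\lambda U$. Passing to right orthogonals and using~\eqref{yoneda}, we get
$$\cc F\simeq\DMs[\cc B].$$
We keep the symbols $h$, $\lambda$, $\eps$ for their images in $\cc E$ and $\cc F$.

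The functor $\lambda$ descends to $\DMe\to\cc E$. In $\cc F$ the map $\eps_T$ is invertible, so $\lambda T$ is an invertible object with inverse $hT$. By (F2) there is a symmetric monoidal left adjoint
$$L:\DM\to\cc F,\qquad L\circ M=\lambda.$$
For special $F$ and $A\in\DMe$ we have
$$\Hom(L(MA\otimes T^{\otimes-n}),F)=\Hom(h(T^{\otimes n})\otimes\lambda A,F)=\Hom(A,F(T^{\otimes n})).$$
Thus the right adjoint of $L$ sends $F$ to the spectrum with terms $F(T^{\otimes n})$ and bonding maps induced by $\eps_T$. In other words, it is $ev$.

We next introduce a symmetric monoidal category $\cc G$. If $\cc B\neq\cc P$, it is the Verdier quotient of $\cc K_{\cc B}$ by the objects which vanish in $\DMe$. If $\cc B=\cc P$, it is the category of retracts of objects of $\cc P$, with correspondences modulo $\bb A^1$-homotopy as morphisms. The functors $h$ and $\lambda$ with values in $\cc E$ are defined on $\cc G$; for $\cc P$ this uses Lemma~\ref{homotopy}. The identities~\eqref{pairing} hold on $\cc G$, since the morphisms satisfying the second one are closed under composites and inverses.

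\begin{lem}\label{chow}
The cyclic permutation of $T^{\otimes3}$ is the identity in $\cc G$. If $\A=Cor_R$ and $X\in\cc P$ has pure dimension $d$, then $\cc G$ contains maps
$$c:\bb L^{\otimes d}\to X\otimes X,\qquad e:X\otimes X\to\bb L^{\otimes d}$$
such that $(1\otimes e)(c\otimes1):\bb L^{\otimes d}\otimes X\to X\otimes\bb L^{\otimes d}$ is the symmetry.
\end{lem}

\begin{proof}
For $\cc B=\Sm$ the first claim follows from (F1) and (F2). Now let $\A=Cor_R$. For equidimensional smooth projective $X,Y$ over any field, the cycle class gives an isomorphism
$$Cor(X,Y)/(\bb A^1\text{-homotopy})\cong CH_{\dim X}(X\times Y),$$
compatible with composition and products; see~\cite[Theorem~7.1]{FV} and the proof of~\cite[Proposition~2.1.4]{Voe}. Homotopic correspondences are equal in $\cc G$. So every Chow correspondence between products of copies of $X$ and $\bb L$ defines a map in $\cc G$, and identities between them hold in $\cc G$.

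Take for $c$ and $e$ the maps given by the diagonal of $X$. The stated identity is Poincar\'e duality for Chow motives. Likewise the symmetry of $\bb L\otimes\bb L$ is the identity, which proves the first claim for $\cc P$. For $\Snc$, the standard cover of $\bb P^1$ gives $\bb L\cong\bb G[1]$ in $\cc G$. A cyclic permutation of three factors is even, so the shift contributes no sign.
\end{proof}

Put $P=hT\otimes\lambda T$ and $\eps=\eps_T:P\to\one$. The following argument adapts a nilpotence trick of Balmer~\cite[Section~2]{Bal} to the object $P$, which is not invertible in $\cc E$.

\begin{lem}\label{telescope}
For $Q,F\in\cc E$ with $Q$ compact,
$$\Hom_{\cc F}(Q,F)=\colim_n\Hom_{\cc E}(P^{\otimes n}\otimes Q,F),$$
where the transition maps are $\alpha\mapsto\eps\otimes\alpha$.
\end{lem}

\begin{proof}
Choose a triangle $P\xrightarrow{\eps}\one\xrightarrow{j}C\xrightarrow{\partial}P[1]$ in $\cc E$. By Lemma~\ref{chow} the cyclic permutation of $P^{\otimes3}$ is the identity. Hence $\eps\otimes\eps\otimes1_P=1_P\otimes\eps\otimes\eps$, and
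$$\partial\circ(\eps\otimes\eps\otimes1_C)=(1_P\otimes\eps\otimes\eps)[1]\circ(1\otimes1\otimes\partial)=0.$$
So $\eps\otimes\eps\otimes1_C=js$ for some $s:P^{\otimes2}\otimes C\to\one$. It follows that
$$\eps^{\otimes3}\otimes1_C=j\circ\eps\circ(1_P\otimes s)=0.$$

Let $H(F)$ be the colimit in the statement. It is a homological functor of $F$ which preserves sums. For $\alpha:P^{\otimes n}\otimes Q\to C\otimes F'$ we have
$$\eps^{\otimes3}\otimes\alpha=(\eps^{\otimes3}\otimes1_C\otimes1_{F'})\circ(1\otimes\alpha)=0.$$
So $H$ vanishes on the kernel of $\cc E\to\cc F$, and we may replace $F$ by its special reflection. For special $F$ all transition maps are bijective, and the first term is $\Hom_{\cc F}(Q,F)$.
\end{proof}

\begin{prop}\label{key}
For $X\in\cc B$ and $E,E'\in\DM$, the map
$$\Phi:\Hom_{\DM}(E',M(X)\otimes E)\to\Hom_{\cc F}(hX\otimes LE',LE),$$
given by $\Phi(f)=(\eps_X\otimes1)\circ(1\otimes Lf)$, is bijective. In particular $L$ is fully faithful and $(LE)(X)=\Omega^\infty(M(X)\otimes E)$.
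\end{prop}

\begin{proof}
Both sides are cohomological in $E'$ and turn sums into products. So we may take $E'=MA\otimes T^{\otimes-i}$ with $A\in\cc K$. Then $E'$ and $hX\otimes LE'$ are compact, so we may take $E=MB\otimes T^{\otimes-j}$ with $B\in\cc K$. Tensoring $E$ and $E'$ with the same power of $T$, we may assume that $i=j=0$.

For $K\in\cc K_{\cc B}$ the same formula defines
$$\Phi_K:\Hom_{\DMe}(A,K\otimes B)\to\Hom_{\cc E}(hK\otimes\lambda A,\lambda B).$$
By Lemma~\ref{pointwise}, the complex $(\lambda B)^{\mathsf{mot}}(K)$ is the motivic localization of $K\otimes B$. So $(\lambda B)^{\mathsf{mot}}$ satisfies (S1) and (S2), and is the reflection of $\lambda B$ into $\cc E$. Under~\eqref{yoneda}, the map $\eps_K\otimes1$ corresponds to the identity $K\otimes B\to(\lambda B)(K)$. Hence $\Phi_K$ is bijective.

By~\eqref{pairing} we have $\Phi_{T\otimes K}(1_T\otimes f)=\eps\otimes\Phi_K(f)$. Therefore the maps $\Phi_{T^{\otimes n}\otimes X}$ give a bijection
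$$\colim_n\Hom_{\DMe}(T^{\otimes n}\otimes A,T^{\otimes n}\otimes X\otimes B)\to\colim_n\Hom_{\cc E}(P^{\otimes n}\otimes hX\otimes\lambda A,\lambda B).$$
By (F2) and Lemma~\ref{telescope} this is $\Phi$. The last two claims follow on taking $X=\pt$, respectively $E'=MA$ with $A\in\DMe$.
\end{proof}

Consequently the essential image $\mathrm{Im}\,L$ is a localizing subcategory of $\cc F$, closed under retracts and tensor products.

\section{Proof of Theorem~\ref{integral}}\label{proofintegral}

The following lemma holds for all three choices of $\cc B$.

\begin{lem}\label{retract}
Let $X,K,S\in\cc G$, with $\eps_S$ invertible in $\cc F$ and $M(S)$ invertible in $\DM$. Suppose that $c:S\to X\otimes K$ and $e:K\otimes X\to S$ are maps in $\cc G$ such that
$$f=(1\otimes e)(c\otimes1):S\otimes X\to X\otimes S$$
is $m$ times the symmetry. Then $m\cdot\id_{hX}$ factors in $\cc F$ through an object of $\mathrm{Im}\,L$.
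\end{lem}

\begin{proof}
Consider the composites
\begin{align*}
u&:\lambda S\otimes hX\otimes hS\xrightarrow{\lambda c}\lambda X\otimes\lambda K\otimes hX\otimes hS\xrightarrow{\eps_X}\lambda K\otimes hS,\\
w&:\lambda K\otimes hS\xrightarrow{he}\lambda K\otimes hK\otimes hX\xrightarrow{\eps_K}hX.
\end{align*}
The map $he$ acts on a tensor factor which $u$ does not touch. So $wu$ is obtained by applying $h(1_X\otimes e)$, then $\lambda c$, then $\eps_X\otimes\eps_K=\eps_{X\otimes K}$. By dinaturality the last two steps may be replaced by $h(c\otimes1_X)$ followed by $\eps_S$. Thus
$$wu=(\eps_S\otimes1_{hX})\circ(1_{\lambda S}\otimes hf)=m\cdot(\eps_S\otimes1_{hX}).$$
Since $\eps_S$ is invertible, $m\cdot\id_{hX}$ factors through $\lambda K\otimes hS\cong L(M(K)\otimes M(S)^{-1})$.
\end{proof}

\begin{lem}\label{gysin}
For $\cc B=\Snc$, every $X\in\Snc$ lies in the triangulated subcategory of $\cc G$ generated by $\cc P$.
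\end{lem}

\begin{proof}
We use induction on the number $r$ of boundary divisors, the case $r=0$ being trivial. Put $Y=\overline X\setminus(D_2\cup\dots\cup D_r)$ and $Z=D_1\cap Y$, so that $X=Y\setminus Z$. Let $B$ be the blow-up of $Y\times\bb A^1$ in $Z\times0$. Let $Z'\subset B$ be the strict transform of $Z\times\bb A^1$, and $Q\subset B$ the exceptional divisor. Then $Q$ is a $\bb P^1$-bundle over $Z$, and $Q\cap Z'$ is a section of it. The inclusions of the fibre over $1$ and of $Q$ give maps of two-term complexes
$$[X\to Y]\longrightarrow[B\setminus Z'\to B]\longleftarrow[Q\setminus Z'\to Q].$$
They are invertible in $\DMe$ by homotopy purity~\cite[Section~3, Proposition~2.24]{MV}. So is the $\bb A^1$-bundle $Q\setminus Z'\to Z$.

All these schemes lie in $\Snc$. Indeed, $B$ is compactified by the blow-up of $\overline X\times\bb P^1$ in $D_1\times0$. The divisors
$$D_1\times\bb P^1,\ \dots,\ D_r\times\bb P^1,\quad\overline X\times0,\quad\overline X\times\infty$$
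have strict normal crossings relative to $k$, and the centre is the intersection of two of them. So their strict transforms and the exceptional divisor again have strict normal crossings relative to $k$. This provides the boundaries for $B$ and $B\setminus Z'$ and, by restriction to the exceptional divisor, for $Q$ and $Q\setminus Z'$.

Hence the three maps above are invertible in $\cc G$, and $X$ lies in the triangulated subcategory generated by $Y$, $Z$ and $Q$. Each of these has a compactification with $r-1$ boundary divisors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
The map $\eps_{\bb L}$ is invertible in $\cc F$. For $\cc P$ this holds by definition. For $\Snc$ it follows from $\bb L\cong\bb G[1]$ and~\eqref{pairing}. By Lemmas~\ref{chow} and~\ref{retract}, with $m=1$, we get $hX\in\mathrm{Im}\,L$ for every connected $X\in\cc P$, and hence for every $X\in\cc P$. When $\cc B=\Snc$ the functor $h$ is exact on $\cc G$, so Lemma~\ref{gysin} extends this to all $X\in\cc B$.

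Thus $\mathrm{Im}\,L$ contains all the generators $hX\otimes\lambda U$, and so equals $\cc F$. By Proposition~\ref{key}, $L$ is a symmetric monoidal equivalence. Its right adjoint $ev$ is a quasi-inverse.
\end{proof}

\section{A converse to the R\"ondigs--\O stv\ae r theorem}\label{converse}

In this section $\cc B=\Sm$ and $\A$ is arbitrary. Note that $\cc N$ is the right orthogonal of $\mathrm{Im}\,L$. Since $L$ is fully faithful, the cone of the counit $L(ev(F))\to F$ lies in $\cc N$ for every $F\in\cc F$.

\begin{lem}\label{direct}
If $m\cdot\id_{M(X)}$ is of trace class, then $m\cdot\id_{F(X)}=0$ for all $F\in\cc N$.
\end{lem}

\begin{proof}
Choose $D,c,e$ as in the definition of trace class. The unit of $\DM$ is compact, so $c$ factors through $M(X)\otimes D'$ for a compact object $D'\to D$. By (F2) we may therefore take $D=M(K)\otimes S^{-1}$, with $K\in\cc K$ and $S=T^{\otimes n}$. Tensoring $c$ and $e$ with $S$ gives maps $S\to X\otimes K$ and $K\otimes X\to S$ in $\DM$ which satisfy the identity of Lemma~\ref{retract}.

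This identity is preserved if we replace $K,S$ by $K\otimes T,S\otimes T$ and tensor both maps with $T$. By (F1) and (F2), after finitely many such replacements both maps come from $\cc G$. After finitely many more, the identity holds in $\cc G$. By Lemma~\ref{retract}, $m\cdot\id_{hX}$ factors through some $LE$.

Now let $F\in\cc N$ and $A\in\DMe$. Multiplication by $m$ on
$$\Hom_{\DMe}(A,F(X))=\Hom_{\cc F}(hX\otimes\lambda A,F)$$
factors through $\Hom_{\cc F}(L(E\otimes MA),F)=0$. Take $A=F(X)$.
\end{proof}

\begin{lem}\label{reverse}
If $m\cdot\id_{F(X)}=0$ for all $F\in\cc N$, then $m\cdot\id_{M(X)}$ is of trace class.
\end{lem}

\begin{proof}
Put $D=ev(hX)$. Let $w:LD\to hX$ be the counit and $F\in\cc N$ its cone. The group $\Hom_{\cc F}(hX,F)=H^0(F(X)(\pt))$ is annihilated by $m$. So $m\cdot\id_{hX}=wu$ for some $u:hX\to LD$.

By Proposition~\ref{key} there is $c:\one\to M(X)\otimes D$ with $u=\Phi(c)$, and there is $e:D\otimes M(X)\to\one$ with $Le=\eps_X\circ(w\otimes1)$. Let $f=(1\otimes e)(c\otimes1)$. Then $\Phi(f)$ is the composite
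$$hX\otimes\lambda X\xrightarrow{1\otimes Lc\otimes1}hX\otimes\lambda X\otimes LD\otimes\lambda X\xrightarrow{\eps_X\otimes Le}\one.$$
Hence
$$\Phi(f)=Le\circ(u\otimes1)=\eps_X\circ(wu\otimes1)=m\,\eps_X=\Phi(m\cdot\id_{M(X)}).$$
As $\Phi$ is injective, $f=m\cdot\id_{M(X)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Part (1) is Proposition~\ref{key}, and (2) is Lemmas~\ref{direct} and~\ref{reverse}. By (1), $ev$ is an equivalence if and only if $\cc N=0$. So (3) is the case $m=1$ of (2).

For (4), tensoring with $M(X)$ preserves compact objects, so $\uHom(M(X),-)$ commutes with inverting $p$. By (F3) the map
$$M(X)\otimes\uHom(M(X),\one)\to\uHom(M(X),M(X))$$
becomes an isomorphism after inverting $p$. Since $\one$ is compact, $p^r\cdot\id_{M(X)}$ lifts along it for some $r$. By (2), an object of $\cc N$ on which $p$ acts invertibly is therefore zero. Both $L$ and $ev$ preserve objects on which $p$ acts invertibly, so the counit is an isomorphism on such objects.
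\end{proof}

\begin{proof}[Proof of Corollary~\ref{perfect}]
If $M(X)$ is strongly dualizable, then the cone of $L(ev(F))\to F$ vanishes at $X$ by Theorem~\ref{criterion}(2), and this gives the formula. For proper $X$ dualizability is part of (F3).

For perfect $k$ we use the induction on dimension from~\cite{Rio}. Let $U$ be dense and open in a smooth scheme $Y$. Stratify $Y\setminus U$ by smooth locally closed subschemes with trivial normal bundles. By homotopy purity, the cone of $M(U)\to M(Y)$ is an iterated extension of twisted motives of the strata. By induction it is strongly dualizable. So among smooth schemes of dimension $\dim X$, dualizability of the motive is a birational invariant. It holds for $X$ because each component of $X$ has a smooth proper model. The last claim follows from Theorem~\ref{criterion}(3).
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{proofsharp}

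Throughout this section $\A=Cor_R$ and $\cc B=\Sm$.

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
Let $\bar k$ be an algebraic closure of $k$. For $X$ smooth over $\bar k$, let $\Lambda(X)$ be the group of morphisms $X\to E_{\bar k}$ modulo the locally constant ones. An abelian variety is a presheaf with transfers~\cite[Lemma~3.2]{SS}, and transfers preserve locally constant maps. So $\Lambda$ is a presheaf with transfers. For $X\in\Smk$ put $H(X)=\Hom(\Lambda(X_{\bar k}),R)$. This is covariant for finite correspondences over $\bar k$.

We use three classical facts about maps to abelian varieties~\cite[Section~3]{Mil}.
\begin{enumerate}
\item[(a)] A rational map from a smooth variety is everywhere defined.
\item[(b)] A map from a product of two smooth connected varieties is a sum of maps from the factors.
\item[(c)] A map from a rational curve is constant.
\end{enumerate}

Define $F(X)(U)$ to be the module of functions $\varphi:U(\bar k)\to H(X)$ which are constant on the connected components of $U_{\bar k}$. A correspondence $\beta:U'\to U$ acts by
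$$(\beta^*\varphi)(u')=\sum_in_i\varphi(u_i),\qquad\text{where }\beta(u')=\sum_in_iu_i.$$
For $\alpha\in Cor_R(X\times U,Y)$ and $u\in U(\bar k)$, let $\alpha_u:X_{\bar k}\to Y_{\bar k}$ be the fibre of $\alpha$. By (b), the map $H(\alpha_u)$ depends only on the component of $u$. So we obtain pairings
\begin{gather*}
\uHom(X,Y)(U)\times F(X)(U')\to F(Y)(U\times U'),\\
(\alpha,\varphi)\mapsto\big((u,u')\mapsto H(\alpha_u)\varphi(u')\big).
\end{gather*}
Taking a fibre is composition with a point, so these pairings are natural for correspondences in $U$ and $U'$, associative and unital. Thus $F$ is an enriched functor.

An additive functor which inverts dense open immersions sends Mayer--Vietoris complexes to acyclic ones. To see this we may assume that the base $X$ of the square is connected. Then either $U\subset X$ and $U'\subset X'$ are both dense, or $U=U'=\emptyset$ and $X'\cong X$.

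Now $F(X)(U)$ inverts dense open immersions in both variables, by (a). It is $\bb A^1$-invariant in both variables, by (b) and (c). So $F$ satisfies (S1) and (S2). Also $F(\Gm^n)=0$ for all $n\geq0$, again by (b) and (c). Therefore (S3) holds at the schemes $\Gm^n$, so that $F\in\DM[\Sm]$, and $ev(F)=0$. Finally $F(E)(\pt)=\Hom(\End(E_{\bar k}),R)$ is free of rank $1$, $2$ or $4$.
\end{proof}

For the second part we need the formula
\begin{equation}\label{cohomology}
\Hom_{\DM}(M(U),\bb G^{\otimes j}[i-j])=H^i_{\mathsf{nis}}(U,R(j)),\qquad j\geq0,
\end{equation}
over an arbitrary field. It follows from (F2) once the groups on the right are known to be $\bb A^1$-invariant and to satisfy the $\Gm$-suspension isomorphism. Over the prime field these are theorems of Voevodsky~\cite{Voe,Can}. Every $U\in\Smk$ is a limit of smooth schemes over the prime field, and the complexes $R(j)$ and their hypercohomology are compatible with such limits; compare~\cite[Lemma~3.9]{MVW}. So both properties hold over $k$.

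As $\bb Z(1)\simeq\cc O^\times[-1]$, formula~\eqref{cohomology} gives $\End(\one)=R$ and $\Hom(M(U),\bb L)=\Pic(U)\otimes R$.

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Write $W=W_n=\bb P^1\setminus\{z\}$, where $z$ is a closed point of degree $p^n$. The point $\infty$ splits $M(W)$ as $\one\oplus(N\otimes\bb L)$. The inclusion $W\subset\bb P^1$ gives a triangle
$$N\xrightarrow{\ \iota\ }\one\longrightarrow C\longrightarrow N[1],\qquad C=M(\bb P^1/W)\otimes\bb L^{-1}.$$
By Theorem~\ref{criterion}(2), we must show that $m\cdot\id_N$ is of trace class if and only if $m\in p^nR$.

The map $\iota$ corresponds to the restriction of a generator of $\Pic(\bb P^1)\otimes R$. So it generates $\Hom(N,\one)=\Pic(W)\otimes R=R/p^nR$. Thus $m\iota=0$ if and only if $m\in p^nR$.

Next we show that $C\otimes N=0$. Let $i:z\to\bb P^1$ be the inclusion and $\pi:\bb P^1\to\pt$ the projection. In $SH(k)$ the localization theorem~\cite[Section~3, Theorem~2.21]{MV} and the projection formulas give
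$$\Sigma^\infty(\bb P^1/W)\wedge\Sigma^\infty(W,\infty)\cong\pi_\sharp i_*(\pi i)^*\Sigma^\infty(W,\infty).$$
This is zero because $W_{k(z)}\cong\bb A^1$. By (F3) we get $C\otimes N=0$. Hence $1_N\otimes\iota:N\otimes N\to N$ is invertible.

If $m\in p^nR$, then $m\iota=0$. So $m\cdot\id_N=0$, which is of trace class.

Conversely, suppose that $m\cdot\id_N=(1\otimes e)(c\otimes1)$, with $c:\one\to N\otimes D$ and $e:D\otimes N\to\one$. The map $\theta=1_{N\otimes D}\otimes\iota$ is invertible, and $c\,\iota=\theta\,(c\otimes1_N)$. So
$$s=(1\otimes e)\,\theta^{-1}c:\one\to N$$
satisfies $s\iota=m\cdot\id_N$. The element $\iota s\in\End(\one)=R$ vanishes after base change to $k(z)$, because $N$ does. Base change induces the identity of $R$, so $\iota s=0$. Therefore $m\iota=\iota s\iota=0$, and $m\in p^nR$.

Taking $m=n=1$, we see that $\cc N=0$ implies $p\in R^\times$. The reverse implication is Theorem~\ref{criterion}(4).
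\end{proof}

\end{document}
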